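\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Product Rule}
\newtheorem*{theoremB}{Cut Inequalities}
\newtheorem*{theoremC}{Positivity in Finite Type}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\outd}{\operatorname{out}}

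\title[Reduced walks and a product rule]{Reduced walks and a Littlewood--Richardson rule for linear Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a cancellation-free rule that expands any monomial in the cluster variables of a graph Laurent phenomenon algebra in the basis of cluster monomials, answering a question of Glew and Pylyavskyy. It comes from a closed formula for Laurent expansions in an arbitrary cluster. With a weight on each edge, we determine exactly which terms occur in a product, and deduce a saturation theorem. We also extend both positivity theorems to all Laurent phenomenon algebras of finite type with nonnegative exchange polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positivity and product rules}

A basis with nonnegative structure constants raises two further questions: what do the constants count, and which of them are nonzero? For Schur functions, the first is answered by the Littlewood--Richardson rule. The second is answered by Horn's inequalities, through the saturation theorem of Knutson and Tao \cite{KT}. For the cluster algebras of Fomin and Zelevinsky \cite{FZ}, Laurent positivity was proved in \cite{LS,GHKK}, and the structure constants of the theta basis count pairs of broken lines \cite{GHKK}.

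Lam and Pylyavskyy extended cluster algebras to Laurent phenomenon (LP) algebras \cite{LP1}, and attached an LP algebra $\cA_\Gamma$ with a linear initial seed to each directed graph $\Gamma$ \cite{LP2}. Their two positivity conjectures for $\cA_\Gamma$ are now theorems. Glew \cite{G} proved Laurent positivity in every cluster. Glew and Pylyavskyy \cite{GP} proved that products of cluster variables are nonnegative combinations of cluster monomials.

Both proofs are recursive. The paper \cite{GP} has one-step rules for a product of two minors and for a product of singleton variables. A general product is reached by repeated straightening, and a one-step rule for it is left open \cite[Section~5.1]{GP}. Closed formulas for Laurent expansions beyond the initial cluster were known for trees \cite{BCKZ1,BCKZ2}. In this paper we give the rule and the closed formula for every graph, and we describe the nonzero terms of every product.

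\subsection{Linear Laurent phenomenon algebras and their cluster monomials}

Let $\Gamma$ be a directed graph on $[n]$ with no loops or multiple edges. As in \cite{GP}, each edge carries an indeterminate $c_{ij}$. Let $C$ be the matrix of these weights, and put
\[
Y_i=\frac{A_i+\sum_{i\to j}c_{ij}X_j}{X_i},\qquad
D_Y=\operatorname{diag}(Y_1,\ldots,Y_n),\qquad
Y_I=\det(D_Y-C)_{I,I}.
\]
When all $c_{ij}=1$, the cluster variables of $\cA_\Gamma$ are the $X_i$ and the $Y_I$ with $I$ nonempty and strongly connected \cite{LP2}. For $U\in\NN^n$, and for $g\in\ZZ^n$ with positive and negative parts $g^+,g^-\in\NN^n$, set
\[
B_U=\prod_{r\ge1}Y_{\{i:U_i\ge r\}},\qquad \theta_g=X^{g^-}B_{g^+}.
\]
At $c_{ij}=1$ the $\theta_g$ are the cluster monomials, and they form a basis of $\cA_\Gamma$ \cite{DTW}.

We adjoin a vertex $0$, with $X_0=1$ and an edge $i\to0$ of weight $c_{i0}=A_i$ for each $i$. For a multiset $e$ of edges, $c^e$ is the product of their weights, and $\ind(e),\outd(e)\in\NN^n$ are the in- and out-degrees at the vertices of $[n]$. The number of edges of $e$ that leave a set $S$ is $\delta_e(S)$.

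\subsection{Statements of the main results}

Fix a total order $\prec$ on $[n]$. An \emph{excursion at $v$} is a closed walk
\[
v\to u_1\to\cdots\to u_\ell\to v
\]
in which every $u_i$ is smaller than $v$, and any two equal $u_i$ are separated by a larger one. There are only finitely many excursions.

Given $I_1,\ldots,I_k\subseteq[n]$, draw a cell in row $r$ and column $v$ whenever $v\in I_r$. A \emph{tableau} fills each cell in column $v$ with either a dot or an excursion at $v$, subject to one condition: each excursion visits some $u_i$ whose column has no dot in the row of that excursion. If $e$ is the multiset of all edges used, the \emph{shape} of the tableau is
\[
V=\one_{I_1}+\cdots+\one_{I_k}-\ind(e).
\]
Call the tableau \emph{sorted} if $V\ge0$ and $\prec$ lists the vertices by weakly decreasing $V_v$, with ties in numerical order.

\begin{theoremA}[Theorem~\ref{thm:rule} and Corollary~\ref{cor:rule}]
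For all $I_1,\ldots,I_k\subseteq[n]$,
\[
Y_{I_1}\cdots Y_{I_k}=\sum c^eB_V,
\]
where the sum is over all orders and all sorted tableaux for them.
\end{theoremA}

Taking the layers of $U$ and $W$ as the rows gives the product $B_UB_W$ asked for in \cite{GP}. Each row can be encoded as a heap of cycles (Remark~\ref{rem:heaps}). Theorem~\ref{thm:rule} also allows arbitrary factors $X_i$. It rests on Theorem~\ref{thm:laurent}, which says that the possible fillings of a single row are the terms of a Laurent expansion.

Our second result is an analogue of Horn's inequalities.

\begin{theoremB}[Theorem~\ref{thm:cuts}]
The term $c^eB_V$ occurs in $B_UB_W$ if and only if $\ind(e)=\outd(e)=U+W-V$ and
\[
\min_SU+\min_SW\le\min_SV+\delta_e(S)\qquad\text{for every nonempty }S\subseteq[n].
\]
\end{theoremB}

This too is proved for all monomials in the cluster variables. It implies saturation, and it reduces the occurrence of a term to $n$ maximum flow problems.

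Our third result concerns positivity beyond graphs. Let $R$ be a polynomial ring in finitely many variables over $\ZZ$ or $\RR$, and let $R_+$ be the set of its elements with nonnegative coefficients.

\begin{theoremC}[Theorem~\ref{thm:finite}]
Let $\cA$ be an LP algebra of finite type over $R$ in which all exchange polynomials have coefficients in $R_+$. Then every cluster variable has a Laurent expansion with coefficients in $R_+$ in every cluster, and every monomial in the cluster variables is an $R_+$-linear combination of cluster monomials.
\end{theoremC}

The hypothesis is necessary for Laurent positivity. Daisey \cite{D} proved that every LP algebra with a linear seed has finite type, so the criterion applies to all of them, including those with vanishing or dependent coefficients. Nonnegativity of the linear seed alone is not enough over $\ZZ[s]$ (Example~\ref{ex:negative}). We do not know whether it is enough over $\RR$.

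The paper is organized as follows. Section~\ref{sec:walks} proves the Laurent formula, and Section~\ref{sec:rule} derives the Product Rule from it. Section~\ref{sec:cuts} proves the Cut Inequalities. Section~\ref{sec:finite}, on finite type, is independent of the others.

\subsection{A small example}\label{sec:example}

Take the graph with edges $1\leftrightarrow2\leftrightarrow3$ and $3\to1$. Its cycles have weights $f_{12}=c_{12}c_{21}$, $f_{23}=c_{23}c_{32}$ and $t=c_{12}c_{23}c_{31}$. The product $Y_{12}Y_{23}Y_3$ has the following five sorted tableaux. Within each row, the cells are listed by increasing column number.
\[
\begin{array}{c|ccc|c|c}
\text{order}&\text{row }12&\text{row }23&\text{row }3&V&c^eB_V\\ \hline
2\prec3\prec1&\bullet,\ \bullet&\bullet,\ \bullet&\bullet&(1,2,2)&Y_{123}Y_{23}\\
1\prec2\prec3&\bullet,\ \bullet&\bullet,\ \bullet&323&(1,1,1)&f_{23}Y_{123}\\
2\prec3\prec1&1231,\ \bullet&\bullet,\ \bullet&\bullet&(0,1,1)&tY_{23}\\
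3\prec1\prec2&\bullet,\ 232&212,\ \bullet&\bullet&(0,0,1)&f_{12}f_{23}Y_3\\
1\prec2\prec3&\bullet,\ \bullet&\bullet,\ 3123&323&(0,0,0)&tf_{23}
\end{array}
\]
In the second line, $323$ cannot be moved to row $23$, because that row has a dot in column $2$. The sum agrees with the result of two rounds of straightening in \cite[Example~5.2]{GP}. The term $f_{12}B_{(0,1,2)}$ has the right degrees, but it violates the inequality for $S=\{1,2\}$.

\subsection*{Conventions}
We write $\one_S$ for the indicator vector of $S$, and $\min_SU$ for $\min_{v\in S}U_v$. Braces are dropped in expressions such as $Y_{12}$ and $S\cup v$. We put $Y_\emptyset=1$. The notation $\NN[c]$ includes the variables $A_i=c_{i0}$.

\subsection{Overlapping work}
Reading a structure constant as a Laurent coefficient is a known method. It goes back to the proper Laurent monomial property of \cite{CL}, and it appears for theta functions in \cite{GHKK}. Tang \cite{T} used a separation argument for monomials, together with \cite{G}, to prove positivity and atomicity of the cluster monomials of $\cA_\Gamma$; we know his preprint through the account in \cite{GP}. Cao \cite{C} and Fei \cite{Fe} studied cluster monomials of LP algebras by means of Newton polytopes. In view of these works, the part of Theorem~\ref{thm:finite} that we claim as new is the passage from exchange polynomials to all Laurent expansions. Its proof is modeled on broken lines.

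The splitting argument in Section~\ref{sec:cuts} adapts the one of Frank \cite{Fr} and Jackson \cite{J} for Eulerian digraphs. That section also uses Edmonds' branching theorem \cite{E}. We do not use the positivity theorems of \cite{G,GP}.

\section{Reduced walks and Laurent expansions}\label{sec:walks}

\subsection{Ordered charts}
A \emph{chart} is a subset $N\subseteq[n]$ with a total order $\prec$. The vertices of $N$ are \emph{inner}. All other vertices, including $0$, are \emph{outer}. For inner $v$, put
\[
N_v=\{u\in N:u\prec v\},\qquad d_v=Y_{N_v\cup v}/Y_{N_v}.
\]
No minor $Y_I$ vanishes, even at $c_{ij}=1$, since it has degree $|I|$ in the $A_i$ with top term $\prod_{i\in I}A_i/X_i$. The \emph{coordinates} of the chart are the $d_v$ for $v\in N$ and the $X_j$ for $j\in[n]\setminus N$. We write their Laurent monomials as
\[
z^g=\prod_{v\in N}d_v^{\,g_v}\prod_{j\in[n]\setminus N}X_j^{-g_j},\qquad g\in\ZZ^n.
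\]

Let $S_v$ be the strongly connected component of $\Gamma[N_v\cup v]$ that contains $v$. At $c_{ij}=1$, the $Y_{S_v}$ and the $X_j$ with $j\in[n]\setminus N$ form a cluster, and every cluster arises in this way \cite[Theorem~1.1 and Lemma~3.4]{LP2}. A minor factors over strongly connected components, so
\[
d_v=Y_{S_v}\Big/\prod_KY_K,
\]
where $K$ runs over the components of $S_v\setminus v$. Each such $K$ equals $S_u$ for its largest vertex $u$. This change of variables is unitriangular on exponents. Hence an expansion in the $z^g$ is the same thing as a Laurent expansion in the cluster.

\subsection{Reduced words}
A word in the inner vertices is \emph{reduced} if any two equal letters are separated by a larger letter. A nonempty word with largest letter $m$ is reduced exactly when it has the form $u'mu''$, with $u',u''$ reduced words in smaller letters. In particular, there are finitely many reduced words.

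We use three kinds of walks along the edges of the graph. Each contains a reduced word $u$, possibly empty, called its \emph{body}.
\begin{enumerate}[leftmargin=2.2em,label=\textup{(\roman*)}]
\item An \emph{excursion} at an inner vertex $v$ is a walk $vuv$ whose body has letters in $N_v$.
\item An \emph{exit} from an outer vertex $v\ne0$ is a walk $vuj$ with $j$ outer. We allow $j=v$.
\item A \emph{lead} from $i\in[n]$ is a walk $uj$ that starts at $i$, with $j$ outer. If $i$ is outer, the only lead is the one-vertex walk $i$.
\end{enumerate}
For a walk $w$ with body $u_1\cdots u_\ell$, put $\wt(w)=c^w/(d_{u_1}\cdots d_{u_\ell})$, where $c^w$ is the product of its edge weights. Write $s(w)$ and $t(w)$ for its first and last vertices.

For $J\subseteq N$ and $i,j\notin J$, let $E^J_{ij}$ be the total weight of the walks $iuj$ whose body is a reduced word with letters in $J$. Thus $E^\emptyset_{ij}=c_{ij}$. If an inner vertex $m$ is larger than every element of $J$, the factorization $u'mu''$ gives
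\begin{equation}\label{eq:schur}
E^{J\cup m}_{ij}=E^J_{ij}+E^J_{im}E^J_{mj}/d_m .
\end{equation}
The next lemma is Gaussian elimination, written in terms of walks.

\begin{lemma}\label{lem:gauss}
In every chart:
\begin{enumerate}[leftmargin=2.2em,label=\textup{(\roman*)}]
\item for inner $v$, we have $Y_v=d_v+\sum_w\wt(w)$, summed over the excursions at $v$;
\item for outer $v\ne0$, we have $Y_v=\sum_w\wt(w)X_{t(w)}/X_v$, summed over the exits from $v$;
\item for $i\in[n]$, we have $X_i=\sum_w\wt(w)X_{t(w)}$, summed over the leads from $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $D_Y-C$ by a column $0$ with entries $-c_{i0}$. The resulting matrix annihilates the vector $(X_0,\ldots,X_n)$. Eliminate the inner vertices in increasing order. We claim that once an initial segment $J$ of $N$ has been eliminated, the Schur complement is $D_Y-E^J$.

This holds for $J=\emptyset$. Suppose it holds for $J=N_m$. The next pivot is $Y_m-E^J_{mm}$. It is also the quotient of two consecutive leading minors, which is $d_m$. This proves (i), and \eqref{eq:schur} then proves the claim for $J\cup m$.

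The final complement $D_Y-E^N$ annihilates the vector of outer $X_j$, which is (ii). For (iii), adjoin an outer vertex $\star$ with a single edge $\star\to i$ of weight $1$, and set $X_\star=1$. Then $Y_\star=X_i$, and we apply (ii) to $\star$.
\end{proof}

By (iii), the $n$ coordinates of a chart generate the field $\QQ(c)(X_1,\ldots,X_n)$. They are therefore algebraically independent over $\QQ(c)$, and Laurent expansions in them are unique.

\subsection{Fillings}
Lemma~\ref{lem:gauss} expands the $X_i$ and the singleton variables. For a larger minor, we make one choice at each vertex and forbid certain cycles.

\begin{definition}\label{def:filling}
A \emph{filling} of $I\subseteq[n]$ assigns a dot or an excursion at $v$ to each inner $v\in I$, and an exit from $v$ to each outer $v\in I$. Let $J$ be the set of dotted vertices, and call a walk \emph{hidden} if every letter of its body lies in $J$. We require that the arrows $s(w)\to t(w)$ of the hidden walks form no directed cycle. A loop counts as a cycle, so no excursion may be hidden. The weight of the filling is
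\[
\prod_{v\in J}d_v\ \prod_w\wt(w)\frac{X_{t(w)}}{X_{s(w)}} .
\]
\end{definition}

\begin{theorem}[Laurent formula]\label{thm:laurent}
In every chart, $Y_I$ is the sum of the weights of the fillings of $I$.
\end{theorem}

\begin{proof}
For disjoint $J\subseteq N$ and $K\subseteq[n]$, put $\Delta(J,K)=\det(D_Y-E^J)_{K,K}$. Then $Y_I=\Delta(\emptyset,I)$.

Suppose that $m$ is the smallest inner vertex of $K$ and that $J\subseteq N_m$. By Lemma~\ref{lem:gauss}(i), the $(m,m)$ entry of the matrix is $d_m+\epsilon$. Here $\epsilon$ is the total weight of the excursions at $m$ whose body has a letter outside $J$. The determinant is affine in this entry. With the entry replaced by $d_m$, the Schur complement is given by \eqref{eq:schur}. Therefore
\[
\Delta(J,K)=d_m\,\Delta(J\cup m,K\setminus m)+\epsilon\,\Delta(J,K\setminus m).
\]
The first term puts a dot at $m$, and the second puts an excursion there. Later dots lie at larger vertices, so they cannot hide this excursion. Applying the identity to the inner vertices of $I$ in increasing order produces each admissible choice of dots and excursions once, multiplied by $\Delta(J,I\setminus N)$.

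The remaining step is the usual proof of the matrix-tree theorem; compare \cite[Proposition~4.5]{LP2}. Expand $\Delta(J,I\setminus N)$ as a sum over collections of vertex-disjoint cycles of hidden exits, loops included. Each cycle contributes a sign $-1$, and each vertex $v$ on no cycle contributes $Y_v$. Expand these $Y_v$ by Lemma~\ref{lem:gauss}(ii). The factors $X_{t(w)}/X_{s(w)}$ multiply to $1$ around a cycle. So each choice of one exit at every vertex of $I\setminus N$ appears with its weight times $\sum_{\mathcal K}(-1)^{|\mathcal K|}$, where $\mathcal K$ runs over the subsets of its set of hidden cycles. This sum is $1$ if there is no hidden cycle, and $0$ otherwise.
\end{proof}

For $N=\emptyset$, fillings are the acyclic functions of \cite{LP2}.

\begin{example}
Take the graph of Section~\ref{sec:example}, with $1\prec2\prec3$. The excursions are $212$, $323$ and $3123$. In a filling of $\{2,3\}$, a dot at $2$ hides $323$. Thus
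\[
Y_{23}=d_2\Bigl(d_3+\frac{t}{d_1d_2}\Bigr)+\frac{f_{12}}{d_1}\Bigl(d_3+\frac{f_{23}}{d_2}+\frac{t}{d_1d_2}\Bigr).
\]
Substituting $d_1=Y_1$, $d_2=Y_{12}/Y_1$ and $d_3=Y_{123}/Y_{12}$ gives the five terms of \cite[Example~6.9]{GP}.
\end{example}

\section{The product rule}\label{sec:rule}

\subsection{Tableaux}
In this section and the next, fix a monomial
\[
f=X^aY_{I_1}\cdots Y_{I_k},\qquad\text{and put}\qquad T=\sum_r\one_{I_r},\qquad \tau(S)=\#\{r:S\subseteq I_r\}.
\]
A \emph{tableau} for $f$ in a given chart consists of a filling of each $I_r$, called its $r$th \emph{row}, and a list of $a_i$ leads from each vertex $i$. A lead $w$ contributes the weight $\wt(w)X_{t(w)}$. By Lemma~\ref{lem:gauss}(iii) and Theorem~\ref{thm:laurent}, $f$ is the sum of the weights of its tableaux. Each weight has the form $c^ez^g$, where $e$ is the multiset of edges used. We call $g$ the \emph{shape}.

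A chart is \emph{adapted} to $g$ if $g$ is nonnegative and weakly decreasing along $N$, and nonpositive outside $N$. Every $g$ has an adapted chart. In such a chart the sets $\{v:g_v\ge r\}$, for $r\ge1$, are initial segments of $N$. The products of the $d_v$ over them telescope, so
\begin{equation}\label{eq:adapted}
z^g=\theta_g.
\end{equation}

\subsection{Counting edges out of a set}

\begin{lemma}\label{lem:necessary}
Suppose that a tableau for $f$ has weight $c^ez^g$ in a chart adapted to $g$. Then
\begin{gather}
\ind(e)=T-a-g,\qquad \outd(e)=T-g^+,\label{eq:degrees}\\
\delta_e(S)+\min_Sg^+\ge\tau(S)\qquad\text{for every nonempty }S\subseteq[n].\label{eq:cuts}
\end{gather}
\end{lemma}

\begin{proof}
Let $v$ be inner. Suppose there are $x$ excursions at $v$, and $y$ occurrences of $v$ in bodies. Then $g_v=T_v-x-y$. The out-degree of $v$ is $x+y$ and its in-degree is $x+y-a_v$. If $v\in[n]$ is outer, its out-degree is $T_v$. The number of walks ending at $v$ is $\ind(e)_v+a_v$, and this number minus $T_v$ is the exponent $-g_v$ of $X_v$. This proves \eqref{eq:degrees}.

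Now fix $S$. Consider a row that contains $S$ and has no dot at some inner vertex of $S$, and let $v$ be the smallest such vertex. The excursion at $v$ visits a smaller vertex that has no dot in this row. That vertex is not in $S$, so the excursion uses an edge leaving $S$.

Suppose first that $S$ contains an outer vertex, so that $\min_Sg^+=0$. We show that every row containing $S$ uses an edge leaving $S$. By the previous paragraph, we may assume that the row has dots at all inner vertices of $S$. If the exits from the outer vertices of $S$ all stayed in $S$, they would be hidden and would contain a cycle. So one of them leaves $S$.

Suppose instead that $S\subseteq N$, with largest vertex $m$. Then $\min_Sg^+=g_m$. Let $y$ be the number of occurrences of $m$ in bodies. After each occurrence, the walk reaches a larger or outer vertex before any further visit to $m$. This gives $y$ distinct edges leaving $S$.

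Let $x'$ be the number of rows that contain $S$ and have no dot at $m$. Each has an excursion, at some $v\preceq m$, that leaves $S$. The bodies of these excursions avoid $m$, so their edges have not yet been counted. Hence $\delta_e(S)\ge y+x'$. Since $g_m+y$ is the number of dots at $m$, we have $g_m+y+x'\ge\tau(S)$.
\end{proof}

\subsection{Reading off a coefficient}

\begin{theorem}[Product rule]\label{thm:rule}
We have $f=\sum_gK_{f,g}\,\theta_g$, where
\[
K_{f,g}=\sum c^e\in\NN[c]
\]
is summed over the tableaux for $f$ of shape $g$ in any one chart adapted to $g$. The $\theta_g$ are linearly independent over $\ZZ[c]$.
\end{theorem}

\begin{proof}
We first check that $f$ is a $\ZZ[c]$-linear combination of the $\theta_h$. It is enough to treat a monomial $X^b\prod_iY_i^{U_i}$, by induction on its degree in the $Y_i$. If $b_iU_i>0$ for some $i$, replace $X_iY_i$ by $\sum_jc_{ij}X_j$. Otherwise the monomial differs from $\theta_{U-b}=X^bB_U$ by terms of smaller degree.

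Fix a chart adapted to $g$. The coefficient of $z^g$ in $\theta_g$ is $1$, by \eqref{eq:adapted}. It remains to show that $z^g$ does not occur in $\theta_h$ for $h\ne g$. Both assertions then follow by extracting the coefficient of $z^g$.

Suppose that $\theta_h$ has a tableau of weight $c^ez^g$. For this monomial, $a=h^-$, $T=h^+$ and $\tau(S)=\min_Sh^+$. If $e$ is empty, then $g=h$ by \eqref{eq:degrees}. Otherwise let $S$ be the set of vertices of positive out-degree. On $S$ we have $h^+>g^+$, hence $h^-=0$, and so
\[
\ind(e)_v=h^+_v-g_v\ge h_v^+-g_v^+=\outd(e)_v\qquad(v\in S).
\]
Every edge of $e$ starts in $S$. Summing over $S$ shows that every edge also ends in $S$. Thus $\delta_e(S)=0$, while $\min_Sg^+<\min_Sh^+$. This contradicts \eqref{eq:cuts}.
\end{proof}

\begin{corollary}\label{cor:rule}
The product $Y_{I_1}\cdots Y_{I_k}$ is the sum of $c^eB_V$ over all sorted tableaux.
\end{corollary}

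\begin{proof}
When $a=0$, the first paragraph of the preceding proof produces only $\theta_V=B_V$ with $V\ge0$. For each such $V$, take $N=[n]$, ordered by decreasing $V_v$ with ties in numerical order. There are then no exits or leads, and Definition~\ref{def:filling} becomes the condition stated in the introduction.
\end{proof}

\begin{remark}[Rows as heaps]\label{rem:heaps}
Take $N=[n]$. Traverse the excursions of a row by decreasing base vertex, and record at each vertex the stack of edges used to leave it. Every vertex is entered as often as it is left. Cycle popping \cite[Lemma~3.2]{GP} therefore empties these stacks and encodes them as a heap of cycles. To recover the row, start at the largest vertex with a nonempty stack, follow and delete top edges until the first return, and repeat.

Corollary~\ref{cor:rule} is thus a sum over tuples of heaps, one for each factor. For $k=2$ it has the same value as the pair rule \cite[Theorem~4.2]{GP}. We have not constructed a bijection between the two.
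\end{remark}

\section{The cut inequalities}\label{sec:cuts}

The necessary conditions of Lemma~\ref{lem:necessary} are also sufficient.

\begin{theorem}[Cut inequalities]\label{thm:cuts}
The monomial $c^e$ occurs in $K_{f,g}$ if and only if \eqref{eq:degrees} and \eqref{eq:cuts} hold.
\end{theorem}

For $f=B_UB_W$ we have $\tau(S)=\min_SU+\min_SW$, which gives the form stated in the introduction. To prove sufficiency, we assemble the edges of $e$ into a tableau, one inner vertex at a time.

\subsection{Tight sets}
A directed multigraph is \emph{Eulerian} if in-degree equals out-degree at each vertex. Its number $\delta(S)$ of edges leaving $S$ is then half the number of edges between $S$ and its complement. Counting edges gives
\begin{align}
\delta(S)+\delta(S')&\ge\delta(S\cap S')+\delta(S\cup S'),\label{eq:sub}\\
\delta(S)+\delta(S')&=\delta(S\setminus S')+\delta(S'\setminus S)+\rho,\label{eq:posi}
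\end{align}
where $\rho$ is the number of edges, in either direction, between $S\cap S'$ and the complement of $S\cup S'$.

A set function $p$ with values in $\ZZ\cup\{-\infty\}$ is \emph{skew-supermodular} if, for all $S$ and $S'$, the sum $p(S)+p(S')$ is at most
\[
p(S\cap S')+p(S\cup S')\qquad\text{or at most}\qquad p(S\setminus S')+p(S'\setminus S).
\]
When $\delta\ge p$, a set $S$ is \emph{tight} if $\delta(S)=p(S)$.

\begin{lemma}\label{lem:uncross}
In an Eulerian multigraph, let $p$ be skew-supermodular on the subsets of some set of vertices, with $\delta\ge p$. If $S$ and $S'$ are tight and an edge joins $S\cap S'$ to a vertex outside $S\cup S'$, then $S\cup S'$ is tight.
\end{lemma}

\begin{proof}
Since $\rho>0$, equation \eqref{eq:posi} rules out the second alternative for $p$. So the first holds. Together with \eqref{eq:sub} and $\delta\ge p$, it forces $\delta(S\cup S')=p(S\cup S')$.
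\end{proof}

To \emph{split} a pair of edges $x\to v\to u$ is to replace them by one edge $x\to u$.

\begin{lemma}[Splitting]\label{lem:split}
Let an Eulerian multigraph have vertex set $\Omega\sqcup\{v\}$ and no loop at $v$. Let $p$ be skew-supermodular on the subsets of $\Omega$, and suppose that $\delta(Q)\ge p(Q)$ and $\delta(Q\cup v)\ge p(Q)$ for all $Q\subseteq\Omega$. Then all edges at $v$ can be split in pairs so that $\delta\ge p$ in the resulting graph.
\end{lemma}

\begin{proof}
Replace $p(Q)$ by $\max(p(Q),p(\Omega\setminus Q))$. The new function is skew-supermodular, because complementing one of $S,S'$ interchanges the two alternatives, up to complements. Since $\delta(Q\cup v)=\delta(\Omega\setminus Q)$, the hypothesis now reads $\delta\ge p$. It is enough to split one pair while keeping this inequality.

Fix an edge $x\to v$. Splitting it with $v\to u$ lowers $\delta(Q)$ by one if $x,u\in Q$, and leaves it unchanged otherwise. If no tight set contains $x$, any choice of $u$ works. Otherwise, Lemma~\ref{lem:uncross} applied with the edge $x\to v$ shows that the union $Q$ of the tight sets containing $x$ is tight. If $Q$ contained every out-neighbor of $v$, we would have
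\[
\delta(\Omega\setminus Q)=\delta(Q\cup v)<\delta(Q)=p(Q)=p(\Omega\setminus Q),
\]
which is impossible. So we may choose $u\notin Q$.
\end{proof}

\subsection{Eliminating a vertex}
Assume \eqref{eq:degrees} and \eqref{eq:cuts}, and fix an adapted chart with $N=\{v:g_v>0\}$.

A \emph{state} consists of an Eulerian multigraph together with \emph{rows} $I_1,\ldots,I_k$, which are sets of vertices not containing $0$. Besides $0$, the graph has two kinds of vertices. The \emph{live} vertices are the elements of $[n]$ that have not yet been eliminated. The \emph{relays} are copies of eliminated vertices, each with one incoming and one outgoing edge. A \emph{strand} is a walk of positive length whose interior vertices are relays and whose ends are not. In all our states, the strands partition the edges.

If $S$ contains a live vertex and does not contain $0$, put
\[
p(S)=\tau(S)+g^-(S)-\mu(S).
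\]
Here $\tau$ refers to the current rows, $g^-(S)$ is the sum of $g^-_v$ over the live vertices of $S$, and $\mu(S)$ is the minimum of $g^+_v$ over them. For all other sets put $p(S)=-\infty$. A state is \emph{feasible} if $\delta\ge p$ and each live singleton is tight.

The initial state has the given rows and the edges of $e$. In addition, for each $v\in[n]$ it has $a_v$ edges $0\to v$ and $g_v^-$ \emph{spare} edges $v\to0$. By \eqref{eq:degrees} it is Eulerian and its singletons are tight. By \eqref{eq:cuts} it is feasible.

\begin{lemma}\label{lem:skew}
For any choice of rows, $p$ is skew-supermodular.
\end{lemma}

\begin{proof}
We may assume that $p(S)$ and $p(S')$ are finite and that $\mu(S)\le\mu(S')$. Suppose that $S\cap S'$ has a live vertex $v$ with $g^+_v\le\mu(S')$. Then $\mu(S\cap S')=\mu(S')$ and $\mu(S\cup S')=\mu(S)$. The first alternative holds because $\tau$ is supermodular and $g^-$ is additive.

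Otherwise, the minima defining $\mu(S)$ and $\mu(S')$ are attained outside $S\cap S'$. Moreover, $g^+$ is positive at the live vertices of $S\cap S'$, so $g^-(S\cap S')=0$. Shrinking a set cannot decrease $\tau$. Hence $p(S\setminus S')\ge p(S)$ and $p(S'\setminus S)\ge p(S')$.
\end{proof}

Let $v$ be the smallest live inner vertex of a feasible state. The next two lemmas eliminate it.

\begin{lemma}[Removing an excursion]\label{lem:loop}
Let $L$ be the set of relays on a strand from $v$ to $v$, and assume $L\ne\emptyset$. There is a row $I_r$ with $v\in I_r$ and $L\not\subseteq I_r$ such that deleting the strand, and removing $v$ from $I_r$, gives a feasible state.
\end{lemma}

\begin{proof}
The singleton $\{v\}$ is tight. By Lemma~\ref{lem:uncross}, applied with an edge of the strand, the union $S^*$ of all tight sets that contain $v$ and avoid $L$ is tight. Since $\delta(S^*\cup L)=\delta(S^*)-1$, feasibility forces $\tau(S^*\cup L)<\tau(S^*)$. Choose a row $I_r$ that contains $S^*$ but not $L$.

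Let $S$ avoid $L$. If $v\notin S$, the operation changes neither $\delta(S)$ nor $p(S)$. If $v\in S$, it lowers $\delta(S)$ by one. When this $S$ is tight, it lies in $I_r$, so $p(S)$ also drops by one. When it is not tight, the inequality survives because $p(S)$ does not increase.
\end{proof}

\begin{lemma}[Replacing a vertex by relays]\label{lem:relay}
Suppose that no strand runs from $v$ to $v$. Then $v$ can be replaced by relays, each belonging to exactly the rows that contained $v$, so that the state remains feasible.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of vertices other than $v$. Define $p'$ on the subsets of $\Omega$ in the same way as $p$, but counting only the rows that contain $v$. It is skew-supermodular by Lemma~\ref{lem:skew}, and $p'\le p$. Since $g_v^+$ is maximal among the live vertices and $g^-_v=0$, we have $p'(Q)=p(Q\cup v)$ whenever $p'(Q)$ is finite. So Lemma~\ref{lem:split} applies to $p'$. Let $\delta'$ be the cut function of the split graph, and subdivide each split edge by a new relay.

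If a set $S$ contains no new relay, then $\delta(S)$ and $p(S)$ have their old values. Otherwise put $Q=S\cap\Omega$. In the new state,
\[
\delta(S)\ge\delta'(Q)\ge p'(Q)=p(S).\qedhere
\]
\end{proof}

\subsection{Building the tableau}
We use Edmonds' theorem \cite{E} in the following form. Let $I_1,\ldots,I_k$ be sets of vertices in a directed multigraph, and suppose that at least $\#\{r:S\subseteq I_r\}$ edges leave each nonempty set $S$. Then there are pairwise disjoint sets of edges $F_1,\ldots,F_k$ such that $F_r$ consists of one outgoing edge at each vertex of $I_r$ and has no directed cycle.

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Necessity follows from Theorem~\ref{thm:rule} and Lemma~\ref{lem:necessary}. For sufficiency, eliminate the inner vertices in increasing order. At the vertex $v$, use Lemma~\ref{lem:loop} to delete the strands from $v$ to $v$ one at a time. Each has a relay, since $\Gamma$ has no loops. Write each deleted strand in column $v$ of the row that the lemma provides. Put a dot in column $v$ of every row that still contains $v$, and apply Lemma~\ref{lem:relay}.

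The relays on any strand spell a reduced word. Indeed, a new strand is made of two old strands joined by one copy of $v$, and $v$ is larger than all earlier letters. So the deleted strands are excursions. A relay belongs to a row exactly when the vertex it copies has a dot in that row. The condition $L\not\subseteq I_r$ therefore says that no excursion is hidden.

When only outer vertices are live, delete the spare edges. Each strand starting at $0$ consists of an added edge $0\to i$ followed by a lead from $i$. Record these leads and delete the strands. The remaining strands are exits, and tightness of $\{v\}$ shows that exactly $T_v$ of them start at each outer $v\ne0$. Since $\mu$ now vanishes, at least $\tau(S)$ of the remaining edges leave each set $S$ that contains a live vertex and avoids $0$.

Replace the outgoing edge of every relay by $k$ parallel copies. We check Edmonds' condition for a nonempty set $S$. If $0\in S$, then $\tau(S)=0$. If $S$ contains a relay but not its successor, then at least $k$ edges leave $S$. In the remaining case, following successors shows that $S$ contains a live vertex, and we use the bound just obtained.

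So we obtain $F_1,\ldots,F_k$. For each outer $v\in I_r$, place in row $r$ the exit whose first edge is the edge of $F_r$ at $v$. First edges were not copied, so each exit is used at most once, and by the count $T_v$ it is used exactly once. The relays of a hidden exit all lie in $I_r$, so $F_r$ follows that exit to its end. A cycle of hidden exits would thus give a cycle in $F_r$, and there is none.

We have built a tableau with edge multiset $e$. The degree count in Lemma~\ref{lem:necessary}, which holds in any chart for in-degrees, shows that its shape is $T-a-\ind(e)=g$.
\end{proof}

\subsection{Saturation}

\begin{corollary}\label{cor:saturation}
For every integer $m\ge1$, the term $c^e\theta_g$ occurs in $f$ if and only if $c^{me}\theta_{mg}$ occurs in $f^m$. Whether it occurs can be decided in polynomial time.
\end{corollary}

\begin{proof}
The conditions of Theorem~\ref{thm:cuts} are homogeneous, which gives the first claim. For the second, regard the multiplicities in $e$ as capacities. For each row $r$, add a node that receives an edge of infinite capacity from every vertex outside $I_r$, and sends an edge of capacity one to a new sink. The minimum cut between $v$ and the sink has capacity
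\[
k+\min_{S\ni v}\bigl(\delta_e(S)-\tau(S)\bigr).
\]
So \eqref{eq:cuts} says that the maximum flow from each $v\in[n]$ is at least $k-g_v^+$.
\end{proof}

\begin{example}[The weights are needed]
Let $f=Y_{[n-1]}Y_n$ and $g=0$, and use the numerical order on $N=[n]$. A filling of $[n-1]$ consists of dots only, since its smallest excursion would be hidden. A tableau of shape $0$ is therefore an excursion at $n$ that visits every vertex once. At $c_{ij}=1$, the coefficient $K_{f,0}$ counts the Hamiltonian cycles of $\Gamma$. Hence it is NP-hard to decide whether an unweighted structure constant is nonzero.

For the bidirected Petersen graph, $K_{f,0}=0$. However, $K_{f^3,0}\ne0$: take all thirty directed edges as $e$, and \eqref{eq:cuts} follows from $3$-edge-connectivity. So saturation fails once the weights are forgotten.
\end{example}

\section{Positivity in finite type}\label{sec:finite}

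Let $R$ and $R_+$ be as in the introduction. Let $\cA$ be a normalized LP algebra over $R$ of rank $n$ and of finite type. We use only the following properties \cite{LP1}. There are finitely many clusters, and they are connected by mutations. A mutation replaces one variable $x$ by $x'=\hat F/x$, where $\hat F$ is the exchange polynomial of $x$ times a Laurent monomial, and involves only the other variables. Finally, each element of $\cA$ is a Laurent polynomial over $R$ in each cluster.

\begin{theorem}\label{thm:finite}
The cluster monomials of $\cA$, taken up to units of $R$, form an $R$-basis. If all exchange polynomials have coefficients in $R_+$, then so does the Laurent expansion of every cluster variable in every cluster, and all structure constants of this basis lie in $R_+$.
\end{theorem}

Conversely, Laurent positivity implies that each $\hat F=xx'$ has coefficients in $R_+$.

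\subsection{Lowest terms}
Give the variables of one cluster real weights that are linearly independent over $\QQ$. Let $\nu$ be the valuation that sends a nonzero Laurent polynomial to the least weight of its terms, and let $\Lambda\cong\ZZ^n$ be its value group.

In a mutation, $\nu(x')=\nu(\hat F)-\nu(x)$, and $\nu(\hat F)$ is an integer combination of the values of the other variables. By induction, the values of each cluster form a basis of $\Lambda$. Distinct Laurent monomials in a cluster thus have distinct values, and $\nu(f)$ is the least value of a term of $f$ in \emph{every} cluster. The values of a cluster span a cone in $\Lambda\otimes\RR\cong\RR^n$. The two cones of a mutation lie on opposite sides of their common facet.

\begin{lemma}\label{lem:segment}
Let $g\in\Lambda$. From any cluster, a sequence of mutations leads to a cluster whose cone contains $g$. Each step mutates a variable at which $g$ has a negative coordinate.
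\end{lemma}

\begin{proof}
Draw a segment to $g$ from a generic point of the first cone. Except possibly at $g$, it avoids all faces of codimension two of all the cones. If it leaves the current cone, it does so through the interior of a facet, and the corresponding coordinate of $g$ is negative. Mutate there. The segment continues inside the new cone, so the exit points move strictly toward $g$. By convexity no cone is used twice, and the process ends.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\theta$ be a cluster monomial in a cluster $\bx$. If $\theta$ occurs in the $\bx$-expansion of a cluster monomial $\theta'$, then $\theta=r\theta'$ for a unit $r\in R$.
\end{lemma}

\begin{proof}
We have $\nu(\theta')\le\nu(\theta)$ for every valuation $\nu$ of the above kind. Apply this to independent weights on a cluster $\bx'$ for $\theta'$, and also to their negatives. Every term in the $\bx'$-expansion of $\theta$ then has the same weight as $\theta'$. So $\theta=r\theta'$ with $r\in R$. Since $\theta'$ is Laurent in $\bx$, also $r^{-1}\in R$.
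\end{proof}

\subsection{Moving a negative coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $\nu$. For each $g\in\Lambda$, use Lemma~\ref{lem:segment} to choose a cluster $\bx_g$ whose cone contains $g$. Let $\vartheta_g$ be its monomial of value $g$, and let $\alpha_g(f)$ be the coefficient of $\vartheta_g$ in the $\bx_g$-expansion of $f$. For $f\ne0$ we have $\alpha_{\nu(f)}(f)\ne0$.

By Lemma~\ref{lem:separate}, every cluster monomial of value $g$ is a unit multiple of $\vartheta_g$, and $\alpha_g(\vartheta_h)=0$ for $h\ne g$. For $f\in\cA$, only finitely many $\alpha_g(f)$ are nonzero, since there are finitely many clusters. The difference $f-\sum_g\alpha_g(f)\vartheta_g$ is killed by every $\alpha_g$, so it is zero. This proves the first assertion.

Now assume that the exchange polynomials have coefficients in $R_+$. Set the variables of $R$ and of one cluster equal to $1$. All cluster variables then take positive values, so the units in Lemma~\ref{lem:separate} are positive.

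Let $\theta$ be a cluster monomial, and call a term in one of its expansions \emph{bad} if its coefficient is not in $R_+$. Suppose there is a bad term. Choose one whose value $g$ is least, over all clusters. Suppose that its exponent of some variable $x$ is $-k<0$, and mutate $x$ to $x'$. If $P$ is the coefficient of $(x')^k$ in the new expansion of $\theta$, then $\hat F^kP$ is the coefficient of $x^{-k}$ in the old one.

Our bad coefficient is therefore an $R_+$-linear combination of coefficients of monomials $(x')^km$, where $m$ occurs in $P$ and our monomial equals $x^{-k}m'm$ for some $m'$ occurring in $\hat F^k$. Since $\nu(m')\ge k\nu(\hat F)$, each of these monomials $(x')^km$ has value at most $g$. One of them is bad, and by minimality its value is exactly $g$.

Repeat this along the sequence of Lemma~\ref{lem:segment}. We reach a cluster in which a bad term of $\theta$ is a cluster monomial. By Lemma~\ref{lem:separate} its coefficient is a positive unit, which is a contradiction.

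So all cluster variables, and hence all their products $f$, have Laurent coefficients in $R_+$. In particular $\alpha_g(f)\in R_+$.
\end{proof}

\begin{example}\label{ex:negative}
Over $\ZZ[s]$, take the linear seed with $F_1=1+s^3+X_2$ and $F_2=1+s+X_1$. Mutation at $X_1$ substitutes $(1+s^3)/X_1'$ for $X_1$ in $F_2$, and cancels the common factor $1+s$. The new exchange polynomial is $X_1'+1-s+s^2$. So the hypothesis of Theorem~\ref{thm:finite} cannot be checked on the initial seed alone.
\end{example}

\begin{thebibliography}{BCKZ2}
\bibitem[BCKZ1]{BCKZ1} E.~Banaian, S.~Chepuri, E.~Kelley, S.~W.~Zhang, \emph{Rooted clusters for graph LP algebras}, SIGMA 18 (2022), 089.
\bibitem[BCKZ2]{BCKZ2} E.~Banaian, S.~Chepuri, E.~Kelley, S.~W.~Zhang, \emph{Snake graphs for graph LP algebras}, arXiv:2312.12313.
\bibitem[C]{C} P.~Cao, \emph{Linear independence of global monomials on positive spaces}, arXiv:2608.30907.
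\bibitem[CL]{CL} G.~Cerulli Irelli, D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part III: tagged triangulations and cluster monomials}, Compos.\ Math.\ 148 (2012), 1833--1866.
\bibitem[D]{D} O.~Daisey, \emph{Linear Laurent phenomenon algebras are of finite type}, arXiv:2610.17441.
\bibitem[DTW]{DTW} G.~Z.~Dantas e Moura, R.~C.~Telekicherla Kandalam, D.~Woodruff, \emph{Cluster monomials in graph Laurent phenomenon algebras}, Algebraic Combinatorics 8 (2025), 997--1019.
\bibitem[E]{E} J.~Edmonds, \emph{Edge-disjoint branchings}, in: Combinatorial Algorithms (R.~Rustin, ed.), Algorithmics Press, 1973, 91--96.
\bibitem[Fe]{Fe} J.~Fei, \emph{Theta functions and intrinsic mirrors of Laurent phenomenon algebras}, arXiv:2611.32571.
\bibitem[FZ]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J.~Amer.\ Math.\ Soc.\ 15 (2002), 497--529.
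\bibitem[Fr]{Fr} A.~Frank, \emph{On connectivity properties of Eulerian digraphs}, Ann.\ Discrete Math.\ 41 (1989), 179--194.
\bibitem[G]{G} R.~Glew, \emph{Positivity for graph Laurent phenomenon algebras}, arXiv:2610.08914.
\bibitem[GP]{GP} R.~Glew, P.~Pylyavskyy, \emph{Cycle popping and positivity in linear Laurent phenomenon algebras}, arXiv:2611.31443.
\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J.~Amer.\ Math.\ Soc.\ 31 (2018), 497--608.
\bibitem[J]{J} B.~Jackson, \emph{Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs}, J.~Graph Theory 12 (1988), 429--436.
\bibitem[KT]{KT} A.~Knutson, T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J.~Amer.\ Math.\ Soc.\ 12 (1999), 1055--1090.
\bibitem[LP1]{LP1} T.~Lam, P.~Pylyavskyy, \emph{Laurent phenomenon algebras}, Cambridge J.\ Math.\ 4 (2016), 121--162.
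\bibitem[LP2]{LP2} T.~Lam, P.~Pylyavskyy, \emph{Linear Laurent phenomenon algebras}, Int.\ Math.\ Res.\ Not.\ IMRN (2016), 3163--3203.
\bibitem[LS]{LS} K.~Lee, R.~Schiffler, \emph{Positivity for cluster algebras}, Ann.\ of Math.\ 182 (2015), 73--125.
\bibitem[T]{T} Q.~Tang, \emph{Positive bases and polytopes for Laurent phenomenon algebras}, Hexagon preprint hexagon:2611.00284v1 (2026).
\end{thebibliography}
\end{document}
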